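\documentclass[journal,onecolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite,paralist}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\Enc}{\mathsf{Enc}}
\newcommand{\Dec}{\mathsf{Dec}}
\newcommand{\Sel}{\mathsf{Sel}}
\newcommand{\Apply}{\mathsf{Apply}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\by}{\mathbf{y}}

\begin{document}
\title{Secure Computation of Arbitrary Functions of\\ Private Sources at Linear Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the rates at which terminals that measure a remote source can compute functions of their measurements while revealing nothing beyond the function values. The terminals are honest but curious and interact over private links. The known lower bounds are linear in the length of the measurements, whereas the known general protocols have superlinear rates. We show that, with block coding, the lower bounds give the right answer. Specifically,
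\begin{inparaenum}
\item for two transmitters with independent measurements and a fusion center, we determine the rate region of every Boolean function to within two bits per link, whatever the alphabet sizes;
\item for $m$ terminals, any functions with $K$ input bits and $L$ output bits in total can be computed with zero error and perfect privacy against every minority coalition at total rate $m^{O(1)}(K+L)$, which is optimal up to the factor that depends on $m$.
\end{inparaenum}
It follows that no lower bound that remains valid under block coding can be superlinear in $K+L$. It also follows that, for a fixed number of terminals, every distributed code for a fusion center without side information can be made perfectly private at a constant factor in rate. The protocols hide the positions of the source symbols by a secret permutation, after which the cost of evaluating the function becomes negligible.
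\end{abstract}

\section{Introduction}\label{sec:intro}
Terminals that measure a common hidden source are often asked to deliver only a function of their measurements to a fusion center. Source coding theory asks how few bits per source symbol this requires \cite{SW,KM,OR}. G\"unl\"u, Bloch, and Schaefer \cite{GBS}, building on \cite{TuLai}, also ask how much these bits disclose about the measurements and about the remote source behind them. They characterize the tradeoff for one transmitter that sends one public message, study several functions of the same source, and propose several transmitters per function as the next problem. Two transmitters are treated in \cite{Gunlu22}, where the inner and outer bounds do not meet in general. In all these schemes the fusion center may learn much more than the function, and the excess can grow with every further function that is computed.

The natural goal is that each terminal learns its function and nothing else. Two terminals cannot achieve this for most functions \cite{Kushilevitz}. Three or more terminals can achieve it for every function, if they interact over private links and fewer than half of them collude \cite{BGW,CCD}. These protocols, however, pay for every gate of a circuit, and most functions of $K$ bits need about $2^K/K$ gates. The rate without privacy is at most an entropy, and so at most $K$. The basic question is which of these two quantities governs the rate with privacy.

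Lower bounds for this question go back to Feige, Kilian, and Naor \cite{FKN}. The closest work to ours is that of Data, Prabhakaran, and Prabhakaran \cite{DPP}, who define rate regions for two transmitters and a fusion center, derive outer bounds for all functions, and show that they are tight for several special functions. Their bounds are linear in $K$, as are the multiparty bounds of \cite{DLN}. For a single evaluation of a general function, the upper bounds have come down from exponential to subexponential \cite{IK04,BIKK} and very recently, for two transmitters, to quasipolynomial \cite{QuasiPSM}. Evaluating one function many times is known to help \cite{Uhlig,HR}. In particular, one can sort a long block of inputs together with the table of the function, as in \cite{Laud}, which gives a rate of order $K(K+L)$ for $L$ output bits. Constant rates are known for the conditional disclosure of a very long secret under one fixed input \cite{AA}. To our knowledge, no rate linear in $K+L$ was known for general functions.

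We prove that the rate is linear for every function, and in the setting of \cite{DPP} with independent measurements we find it up to an additive term that depends only on the output length. The starting point is that a randomly permuted block reveals only its type. The type of an i.i.d.\ block is almost known in advance, and a few dummy symbols hide the rest. The fusion center can therefore be given the permuted measurements and evaluate the function in the clear. Perfect privacy needs a different idea, because the type is then arbitrary and must stay secret. For this case we show how to partition the permuted block into groups of equal symbols, at constant cost per input bit, in such a way that the law of the partition does not depend on the block.

Several ingredients are known. Secret shuffles appear in \cite{LWZ,CGP}, and the principle that some information may be revealed after a shuffle appears in \cite{Hamada,WIR}. Hiding counts by random padding comes from differential privacy \cite{DMNS,MG}. We compute on additive shares as in \cite{GMW,Beaver}, and we combine three partly trusted servers in the manner of \cite{HKNRR}. To pass to many terminals we use player emulation along a short majority formula \cite{HM,Cohen,Valiant}.

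\subsection{Summary of Contributions}
Unlike \cite{GBS}, we allow interaction and private links, and in return we allow no leakage beyond the function values. We obtain the following results.
\begin{itemize}
\item For two transmitters we give an inner bound that depends on the function only through the size of its range. For independent measurements and Boolean functions it is within two bits of the outer bound on all three links simultaneously. For dependent measurements with full support, the gap grows by at most their mutual information.
\item For any number of terminals and functions we give a protocol with zero error, perfect privacy against all minority coalitions, and rate $m^{O(1)}(K+L)$. It needs no assumption on the source. When transmitters and fusion centers are distinct terminals and no input symbols are redundant, a rate of $(K+L)/4$ is necessary.
\item We convert any one-way distributed code into a perfectly private protocol with the same reconstructions. If the fusion center has no side information, the rate grows by a factor that depends only on $m$.
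\item If correlated randomness is dealt in advance, then $O(m^2(K+L))$ bits of randomness and communication per evaluation give perfect privacy against all coalitions.
\end{itemize}

\subsection{Organization}
Section~\ref{sec:problem} defines the two problems, and Section~\ref{sec:regions} states the results. Section~\ref{sec:example} evaluates the bounds for a binary remote source. The two theorems are proved in Sections~\ref{sec:proof1} and~\ref{sec:proof2}, and Section~\ref{sec:conclusion} lists what remains open.

\subsection{Notation}
We write $[1\!:\!m]=\{1,\ldots,m\}$, $Y_j^i=(Y_{j,1},\ldots,Y_{j,i})$, and $Y_{j,i}^n=(Y_{j,i},\ldots,Y_{j,n})$. Logarithms have base $2$, and $H_b$ is the binary entropy function. The map $f^n$ applies $f$ to each of $n$ positions. Permutations act on lists by moving their entries, so that $(\pi\sigma)a=\pi(\sigma a)$. The type class $[a]$ is the set of all rearrangements of the list $a$, and $\nu_y(a)$ is the number of times the symbol $y$ occurs in $a$. The constants in $O(\cdot)$ are absolute.

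\section{Problem Definitions}\label{sec:problem}
There are $m\geq3$ terminals. Terminal $j$ observes $Y_j^n$, obtained from an i.i.d.\ remote source $X^n$ through a memoryless channel $P_{Y_{[1:m]}|X}$. All alphabets are finite, and a terminal without a measurement has $|\cY_j|=1$. Every two terminals $u,v$ share a private noiseless link. Each terminal has independent private coins, which may have any finite distribution.

A \emph{protocol} fixes a sequence of messages, each with a given sender, receiver, and finite alphabet. A message is a function of the sender's measurements, its coins, and the messages it has received. We denote by $M_{uv}\in\cM_{uv}$ all messages on the link between $u$ and $v$, in both directions. The \emph{view} $V_j$ consists of the measurements, coins, and messages of terminal $j$, and its output is a function of $V_j$. If only public links are available, as in \cite{GBS}, then pairwise one-time pads of the same rates implement private links, and an eavesdropper learns nothing from the ciphertexts.

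We use the usual rectangle property of protocols. Given all measurements and the messages sent so far, the coins of different terminals are independent, and the law of the coins of terminal $j$ depends only on its own measurements and messages. Similarly, if $T_j$ denotes the messages on the links of terminal $j$ and $O_{-j}$ the outputs of the other terminals, then
\begin{equation}\label{eq:rect}
\Pr[T_j=t,\,O_{-j}=o\mid y^n_{[1:m]}]=\alpha(t,y_j^n)\,\beta(t,o,y^n_{-j})
\end{equation}
for some nonnegative functions $\alpha$ and $\beta$. Both facts hold because fixing the messages imposes separate conditions on the coins of the two sides of a cut.

\subsection{Single-Function Computation with Two Transmitters}
Let $m=3$. Terminals 1 and 2 are transmitters. Terminal 3 is a fusion center without a measurement, and it outputs an estimate $\widehat{F}^n$ of $F^n=f^n(Y_1^n,Y_2^n)$ for a function $f:\cY_1\times\cY_2\to\cF$.

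\begin{definition}\label{def:single}
\normalfont A triple $(R_{12},R_{13},R_{23})$ is \emph{achievable} if for every $\delta>0$ some protocol of some block length $n$ satisfies
\begin{align}
&\Pr[\widehat{F}^n\neq F^n]\leq\delta&&\text{(reliability)}\label{eq:rel}\\
&\tfrac1n\log|\cM_{uv}|\leq R_{uv}+\delta\quad\text{on every link}&&\text{(rates)}\label{eq:rates}\\
&I(V_1;Y_2^n|Y_1^n)\leq\delta,\quad I(V_2;Y_1^n|Y_2^n)\leq\delta&&\text{(leakage to the transmitters)}\label{eq:privT}\\
&I(V_3;Y_1^n,Y_2^n|F^n)\leq\delta&&\text{(leakage to the fusion center).}\label{eq:privC}
\end{align}
We denote the closed set of achievable triples by $\mathcal{R}$.\hfill$\lozenge$
\end{definition}

These are the requirements of asymptotic security in \cite{DPP}. The leakages are not normalized by $n$. The views depend on $X^n$ only through the measurements, so the remote source is protected as well; for instance, $I(V_3;X^n)\leq nI(F;X)+\delta$.

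\subsection{Multi-Function Computation with Colluding Terminals}
Now each terminal $j$ must compute $F_j^n=f_j^n(Y^n_{[1:m]})$. Let $\cF_j$ be the image of $f_j$, so that a terminal without an output has $|\cF_j|=1$. The input and output lengths are
\[
K=\sum_{j=1}^m\lceil\log|\cY_j|\rceil,\qquad L=\sum_{j=1}^m\lceil\log|\cF_j|\rceil .
\]

\begin{definition}\label{def:multi}
\normalfont A protocol is \emph{private against} $\cA\subseteq[1\!:\!m]$ if the law of the joint view $V_\cA$, given the input sequences $y^n_{[1:m]}$, depends only on the inputs and function values of the terminals in $\cA$. It is \emph{perfect} if all outputs are correct with probability one for all input sequences, and it is private against every $\cA$ with $|\cA|<m/2$. Its \emph{rate} is $\frac1n\sum_{u<v}\log|\cM_{uv}|$.\hfill$\lozenge$
\end{definition}

A perfect protocol satisfies $I(V_\cA;X^n,Y^n_{[1:m]}|Y^n_\cA,F^n_\cA)=0$ for every minority $\cA$ and every source. This is a joint constraint on all the functions.

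\section{Rate Regions}\label{sec:regions}
The outer bounds require that there be no redundant input symbols, as in the normal form of \cite{DPP}.

\begin{definition}
\normalfont A function, or a tuple of functions, is \emph{reduced} if for every $j$ and all distinct $y_j,y_j'\in\cY_j$ there are values of the other arguments at which replacing $y_j$ by $y_j'$ changes its value.\hfill$\lozenge$
\end{definition}

\subsection{Single-Function Computation with Two Transmitters}
Our first theorem is proved in Section~\ref{sec:proof1}. Put $\ell=\log|\cF|$.

\begin{theorem}\label{thm:single}
\emph{(Inner Bound):} For every source and every $f$, the region $\mathcal{R}$ contains all triples such that
\begin{align}
&R_{13}\geq H(Y_1|Y_2)+2\ell,\qquad R_{23}\geq H(Y_2|Y_1)+2\ell\label{eq:in1}\\
&R_{13}+R_{23}\geq H(Y_1,Y_2)+4\ell\label{eq:in2}\\
&R_{12}\geq H(Y_1,Y_2)+\ell.\label{eq:in3}
\end{align}
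Four rounds suffice, and the leakages in \eqref{eq:privT} are zero.

\emph{(Outer Bound):} If $P_{Y_1Y_2}$ has full support and $f$ is reduced, then every triple in $\mathcal{R}$ satisfies
\begin{align}
&R_{13}\geq H(Y_1|Y_2),\qquad R_{23}\geq H(Y_2|Y_1)\label{eq:out1}\\
&R_{12}\geq H(Y_1|Y_2)+H(Y_2|Y_1)-H(F).\label{eq:out2}
\end{align}
This remains true if the leakages in \eqref{eq:privT} and \eqref{eq:privC} are only required to be at most $n\delta$.

Consequently, any triple that satisfies \eqref{eq:out1} and \eqref{eq:out2} becomes achievable when $2\ell+I(Y_1;Y_2)$ is added to each coordinate.
\end{theorem}

The last statement follows from $H(F)\leq\ell$ and $H(Y_1,Y_2)=H(Y_1|Y_2)+H(Y_2|Y_1)+I(Y_1;Y_2)$. The new part of the theorem is the inner bound. The outer bound is a cut-set bound of the kind developed in \cite{DPP}, and we prove it for completeness.

\begin{remark}
For independent measurements, the hypotheses of the outer bound lose no generality. One deletes the symbols of probability zero and merges the symbols that $f$ does not distinguish. This does not change $\mathcal{R}$, since a transmitter can compute the merged symbol from the original one and sample the original one from the merged one. Hence the region of every Boolean function is determined to within two bits per link. If the measurements are only conditionally independent given $X$, then the gap in Theorem~\ref{thm:single} is at most $2\ell+H(X)$, which again does not depend on the measurement alphabets.
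\end{remark}

\subsection{Multi-Function Computation with Colluding Terminals}
Our second theorem is proved in Section~\ref{sec:proof2}.

\begin{theorem}\label{thm:multi}
\emph{(Inner Bound):} There is an absolute constant $c$ such that, for all $m\geq3$ and all functions $f_1,\ldots,f_m$, there is a perfect protocol of rate at most
\[
m^c\,(K+L).
\]
For $m=3$, block length $n=2^{6K}$ suffices.

\emph{(Outer Bound):} If $(f_1,\ldots,f_m)$ is reduced and no terminal has both a measurement and an output, then every perfect protocol has rate at least $(K+L)/4$.
\end{theorem}

\begin{remark}
A superlinear lower bound for the secure computation of an explicit function would give a superlinear circuit lower bound; see \cite[Section~I]{DPP}. Entropy arguments usually give bounds that hold per evaluation at every block length, and all bounds for perfect security in \cite{DPP} are of this kind. By Theorem~\ref{thm:multi}, no such bound is superlinear in $K+L$ for fixed $m$, even for a function chosen at random.
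\end{remark}

\subsection{Lossy Function Computation}
Theorem~\ref{thm:multi} holds for functions of any complexity, so it can be applied to the decoder of a source code. Consider a one-way code in which each terminal $j<m$ sends a binary string $W_j=\Enc_j(Y_j^n)$ of fixed length, the lengths sum to $nR$, and terminal $m$ outputs $\widehat{F}^n=\Dec(W_{[1:m-1]},Y_m^n)$.

\begin{corollary}\label{cor:lossy}
For every such code there is a perfect protocol, operating on several code blocks at once, that gives terminal $m$ the reconstruction $\widehat{F}^n$ of each block. It uses at most $m^c(2R+\lceil\log|\cY_m|\rceil)$ bits per source symbol, and hence at most $2m^cR$ if terminal $m$ has no measurement.
\end{corollary}

\begin{IEEEproof}
Apply Theorem~\ref{thm:multi} to the inputs $W_1,\ldots,W_{m-1},Y_m^n$. Let the output of terminal $m$ be the lexicographically first $w$ with $\Dec(w,Y_m^n)=\widehat{F}^n$. Given $Y_m^n$, this output and $\widehat{F}^n$ determine each other. We have $K\leq nR+n\lceil\log|\cY_m|\rceil$ and $L\leq nR$.
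\end{IEEEproof}

The distortion of the code is unchanged, and the leakage about the remote source to the fusion center is exactly $I(X^n;\widehat{F}^n|Y_m^n)$ per block. Codes for several functions of the same source can be converted separately, with independent coins. The rates then add, and a minority still learns nothing beyond its own reconstructions.

\subsection{Multi-Function Computation with Correlated Randomness}
An honest majority is unnecessary if the terminals receive correlated random strings before they make their measurements. The standard protocol with linear communication stores a masked table of the function for each evaluation \cite{IKMOP}; see \cite{BIKK} for a subexponential amount of randomness. With block coding, both resources can be linear.

\begin{corollary}\label{cor:dealer}
Let $m\geq2$ and $n=2^{6K}$. There are correlated random strings, independent of the inputs and with a law that depends only on $(m,K,L)$, with which any $f_1,\ldots,f_m$ can be computed with zero error and privately against every coalition. The strings and the messages have total length $O(m^2n(K+L))$.
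\end{corollary}

The proof is in Section~\ref{sec:dealer}.

\section{Binary Remote Source Example}\label{sec:example}
Let $X$ be a uniform bit. Each of two transmitters measures it through $k$ independent binary symmetric channels with crossover probability $p\in(0,1/2]$, so that $Y_1,Y_2\in\{0,1\}^k$. Then $H(Y_1|Y_2)=H(Y_2|Y_1)\geq kH_b(p)$ and $H(Y_1,Y_2)\leq2kH_b(p)+1$. Let $R_{\mathrm{sum}}$ be the least value of $R_{12}+R_{13}+R_{23}$ on $\mathcal{R}$. For every reduced Boolean function, Theorem~\ref{thm:single} gives
\[
4kH_b(p)-1\;\leq\;R_{\mathrm{sum}}\;\leq\;4kH_b(p)+7 .
\]
For $p=0.06$ and $k=100$, the optimal sum rate lies between $129.9$ and $138$ bits per symbol. By a counting argument, almost all Boolean functions of these $200$ bits are reduced and need more than $2^{190}$ gates. Slepian--Wolf coding alone would use about half of our rate, but it would show the fusion center both measurements and hence essentially all of $X^n$. Our protocol leaks $I(X;F)$ per symbol, which no correct protocol can avoid.

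For $p=1/2$ the measurements are independent, and the bounds sharpen to $4k-1\leq R_{\mathrm{sum}}\leq4k+5$. These are statements about rates in the limit of long blocks. The block length needed by our protocol is exponential in $k$.

\section{Proof of Theorem~\ref{thm:single}}\label{sec:proof1}
Write $\cY=\cY_1\times\cY_2$ and $P=P_{Y_1Y_2}$, and regard $\bY=(Y_1^n,Y_2^n)$ as an element of $\cY^n$.

\subsection{Achievability (Inner Bound) Proof of Theorem~\ref{thm:single}}
\begin{IEEEproof}
Identify $\cF$ with a cyclic group. Fix $\epsilon>0$ and rates with
\begin{equation}\label{eq:SW}
R_1>H(Y_1|Y_2),\qquad R_2>H(Y_2|Y_1),\qquad R_1+R_2>H(Y_1,Y_2).
\end{equation}
Let $n$ be large. Call $\by\in\cY^n$ \emph{typical} if $|\nu_y(\by)-nP(y)|\leq n^{0.6}$ for all $y\in\cY$. By Hoeffding's inequality, $\bY$ is atypical with probability at most $2|\cY|\exp(-2n^{0.2})$.

\textbf{Padding}: Put $\Delta=\lceil n^{0.8}\rceil$, $\sigma=n^{0.7}$, and $N=n+2\Delta|\cY|$. Fix $y_0\in\cY$. For $y\neq y_0$, let $D_y$ be independent random variables with
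\[
\Pr[D_y=d]=\gamma_\Delta^{-1}e^{-|d-\Delta|/\sigma}\quad(0\leq d\leq2\Delta),\qquad\gamma_\Delta=\sum_{|k|\leq\Delta}e^{-|k|/\sigma}.
\]
Let $\gamma_\infty$ be the same sum over all integers. Then $\gamma_\Delta\geq(1-e^{-\Delta/\sigma})\gamma_\infty$, so $\gamma_\infty/\gamma_\Delta\to1$. To \emph{pad} a sequence in $\cY^n$, append $D_y$ copies of each $y\neq y_0$ in a fixed order, and then append copies of $y_0$ until the length is $N$. Let $\cT\subseteq\cY^N$ consist of all rearrangements of all possible paddings of typical sequences. The types of the members of $\cT$ tend to $P$ uniformly, and $N/n\to1$. Hence $|\cT|\leq2^{n(H(Y_1,Y_2)+o(1))}$.

\textbf{Permutations}: There is a list of $\Gamma=\lceil2^{n(H(Y_1,Y_2)+2\epsilon)}\rceil$ permutations $\pi_1,\ldots,\pi_\Gamma$ of $[1\!:\!N]$ such that, for a uniform index $J$,
\begin{equation}\label{eq:flat}
\Pr[\pi_Ja=s]\leq\frac{1+1/n}{|[a]|}\qquad\text{for all }a\in\cT,\ s\in[a].
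\end{equation}
Indeed, draw the permutations independently and uniformly. For fixed $(a,s)$, the number of them that map $a$ to $s$ is binomial with mean $\Gamma/|[a]|\geq2^{n\epsilon}$. By the Chernoff bound, it exceeds $1+1/n$ times its mean with probability at most $\exp(-2^{n\epsilon}/(3n^2))$. There are at most $|\cY|^{2N}$ pairs $(a,s)$, so a suitable list exists. Fix one.

\textbf{Protocol}: For $j=1,2$, partition $\cY_j^N$ into $\lceil2^{nR_j}\rceil$ bins, in a way chosen below. Let $\mathrm{pr}$ denote the restriction of a list to its first $n$ entries.
\begin{enumerate}
\item Terminal 1 draws $(D_y)_{y\neq y_0}$, $J$, and a uniform $B\in\cF^n$, all independent, and sends them to terminal 2.
\item Let $S=(S_1,S_2)$ be the result of padding $\bY$ and applying $\pi_J$. Terminal $j$ computes $S_j$ from $Y_j^n$ and sends its bin index to terminal 3.
\item Terminal 3 finds the unique $\widehat{S}\in\cT$ with these bin indices, and uses a fixed sequence if there is no unique one. It computes $G=f^N(\widehat{S})$ and draws a uniform $A\in\cF^N$. It sends $A$ to terminal 1 and $G-A$ to terminal 2.
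\item Terminal 1 returns $B_1=\mathrm{pr}(\pi_J^{-1}A)+B$, and terminal 2 returns $B_2=\mathrm{pr}(\pi_J^{-1}(G-A))-B$. Terminal 3 outputs $\widehat{F}^n=B_1+B_2$.
\end{enumerate}

\textbf{Reliability}: We have $\widehat{F}^n=\mathrm{pr}(\pi_J^{-1}G)$, which equals $F^n$ if $\widehat{S}=S$. If $\bY$ is typical, then $S\in\cT$. By counting conditional types, at most $2^{n(H(Y_1|Y_2)+o(1))}$ members of $\cT$ have a given second component, and at most $2^{n(H(Y_2|Y_1)+o(1))}$ have a given first component. With independent uniform bin assignments, \eqref{eq:SW} and the union bound show that another member of $\cT$ has the same two bin indices as $S$ with exponentially small probability. Thus some fixed binning gives $\Pr[\widehat{F}^n\neq F^n]=o(1/n)$. By Fano's inequality,
\begin{equation}\label{eq:fano}
H(\widehat{F}^n|F^n)\to0 .
\end{equation}

\textbf{Link Rates}: The padding counts take $o(n)$ bits. The link between the transmitters has rate $H(Y_1,Y_2)+\ell+2\epsilon+o(1)$. The link between transmitter $j$ and the fusion center has rate $R_j+2\ell+o(1)$.

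\textbf{Privacy Leakage to the Transmitters}: Each of $A$ and $G-A$ is uniform and independent of $(\bY,(D_y),J,B)$. So everything a transmitter sees, apart from its own measurements, is independent of $\bY$. Both leakages in \eqref{eq:privT} are zero.

\textbf{Privacy Leakage to the Fusion Center}: The pair $(A,B_1)$ is uniform and independent of $(\bY,S,\widehat{F}^n)$, and $V_3$ is a function of $(S,\widehat{F}^n,A,B_1)$. Since $F^n$ is a function of $\bY$, we obtain
\begin{equation}\label{eq:leak}
I(V_3;\bY|F^n)\leq I(S,\widehat{F}^n;\bY|F^n)\leq I(S;\bY)+H(\widehat{F}^n|F^n).
\end{equation}
To bound $I(S;\bY)$, define a measure on $\cY^N$ by
\[
Q(s)=\frac{1}{|[s]|}\prod_{y\neq y_0}\gamma_\infty^{-1}\exp\Big(-\frac{|\nu_y(s)-\lfloor nP(y)\rfloor-\Delta|}{\sigma}\Big).
\]
The counts $(\nu_y(s))_{y\neq y_0}$ determine $[s]$, so $Q$ has total mass at most one. For typical $\by$ and every $s$ we have
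\begin{align*}
\Pr[S=s|\bY=\by]&\overset{(a)}{\leq}\frac{1+1/n}{|[s]|}\prod_{y\neq y_0}\gamma_\Delta^{-1}\exp\Big(-\frac{|\nu_y(s)-\nu_y(\by)-\Delta|}{\sigma}\Big)\overset{(b)}{\leq}\theta_nQ(s),\\
\theta_n&=\Big(1+\frac1n\Big)\Big(\frac{\gamma_\infty}{\gamma_\Delta}\,e^{(n^{0.6}+1)/\sigma}\Big)^{|\cY|}
\end{align*}
where $(a)$ follows from \eqref{eq:flat} because $S=s$ forces $D_y=\nu_y(s)-\nu_y(\by)$, and $(b)$ follows from typicality and the triangle inequality. Note that $\theta_n\to1$. Let $E$ be the indicator that $\bY$ is typical. Mutual information is at most the average divergence from any measure of mass at most one, so $I(S;\bY|E=1)\leq\log\theta_n$. Hence
\[
I(S;\bY)\leq H(E)+\Pr[E=0]\,n\log|\cY|+\log\theta_n\to0 .
\]
Together with \eqref{eq:fano} and \eqref{eq:leak}, this gives \eqref{eq:privC}. Letting $\epsilon\to0$ and taking the closure of \eqref{eq:SW} proves \eqref{eq:in1}--\eqref{eq:in3}.
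\end{IEEEproof}

\subsection{Converse (Outer Bound) Proof of Theorem~\ref{thm:single}}
\begin{IEEEproof}
Consider a protocol that satisfies \eqref{eq:rel} and \eqref{eq:rates} with $\delta\leq1/2$ and has all three leakages at most $n\delta$. Put $M=(M_{12},M_{13},M_{23})$.

\textbf{The Messages Determine the Measurements}: Let $T=(M_{12},M_{13})$ and $U_i=(T,Y_1^{i-1},Y_{2,i+1}^n)$. We have
\begin{equation}\label{eq:c1}
\sum_{i=1}^nI(U_i;Y_{2,i}|Y_{1,i})\overset{(a)}{\leq}\sum_{i=1}^nI(T;Y_{2,i}|Y_1^n,Y_{2,i+1}^n)=I(T;Y_2^n|Y_1^n)\leq n\delta
\end{equation}
where $(a)$ follows by adding $Y_{1,i+1}^n$ to $U_i$ and using that the source is memoryless. By \eqref{eq:rect}, the conditional law of $(Y_{1,i}^n,Y_2^{i-1},\widehat{F}^n)$ given $(U_i,Y_{2,i})$ is the product of a function of $Y_{1,i}^n$ and a function of $(Y_2^{i-1},\widehat{F}^n)$. So $F_i-(U_i,Y_{2,i})-\widehat{F}_i$ is a Markov chain, and
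\begin{equation}\label{eq:c2}
H(F_i|U_i,Y_{2,i})\leq H(F_i|\widehat{F}_i)\leq H_b(\delta)+\delta\ell .
\end{equation}

For a distribution $Q$ on $\cY$, define
\[
\psi(Q)=D(Q_{Y_2|Y_1}\|P_{Y_2|Y_1}|Q_{Y_1})+H_Q(F|Y_2).
\]
This function is continuous because $P$ has full support. If $\psi(Q)=0$, then the functions $f(y_1,\cdot)$ agree on all of $\cY_2$ for all $y_1$ in the support of $Q_{Y_1}$. Since $f$ is reduced, $Q_{Y_1}$ is then a point mass. By compactness, for each $\eta>0$ there is a $C_\eta<\infty$ such that $H_Q(Y_1|Y_2)\leq\eta+C_\eta\psi(Q)$ for all $Q$. Apply this to the law of $(Y_{1,i},Y_{2,i})$ given each value of $U_i$, and average. With \eqref{eq:c1} and \eqref{eq:c2}, we obtain
\[
H(Y_1^n|T,Y_2^n)\leq\sum_{i=1}^nH(Y_{1,i}|U_i,Y_{2,i})\leq n\big(\eta+C_\eta(\delta+H_b(\delta)+\delta\ell)\big).
\]
The same argument applies to terminal 2. Hence there is an $\epsilon_\delta$, independent of $n$ and tending to zero with $\delta$, such that
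\begin{equation}\label{eq:c3}
H(Y_1^n|M,Y_2^n)\leq n\epsilon_\delta,\qquad H(Y_2^n|M,Y_1^n)\leq n\epsilon_\delta .
\end{equation}

\textbf{Links to the Fusion Center}: The leakage bound for terminal 2 and \eqref{eq:c3} give
\[
n(R_{13}+\delta)\geq I(Y_1^n;M_{13}|Y_2^n,M_{12},M_{23})\geq n\big(H(Y_1|Y_2)-\delta-\epsilon_\delta\big).
\]
The bound on $R_{23}$ is symmetric.

\textbf{Link Between the Transmitters}: Given all earlier messages and $Y_1^n$, a message sent by terminal 1 or 3 is independent of $Y_2^n$. Conditioning on such a message therefore cannot increase the conditional mutual information between $Y_1^n$ and $Y_2^n$. By symmetry, the same holds for messages of terminal 2. Thus $I(Y_1^n;Y_2^n|M)\leq I(Y_1^n;Y_2^n)$, which is equivalent to
\begin{equation}\label{eq:c4}
I(\bY;M)\geq I(Y_1^n;M|Y_2^n)+I(Y_2^n;M|Y_1^n).
\end{equation}
We obtain
\[
n(R_{12}+\delta)\geq I(\bY;M)-I(\bY;M_{13},M_{23})\overset{(a)}{\geq}n\big(H(Y_1|Y_2)+H(Y_2|Y_1)-2\epsilon_\delta-H(F)-\delta\big)
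\]
where $(a)$ follows from \eqref{eq:c3}, \eqref{eq:c4}, and the leakage bound for terminal 3. Letting $\delta\to0$ completes the proof.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:multi}}\label{sec:proof2}
\subsection{Achievability (Inner Bound) Proof of Theorem~\ref{thm:multi}}
We may assume $K\geq1$. We first solve the problem with the help of three servers, one of which may be compromised, and then remove the servers.

In a \emph{server protocol}, $q\geq2$ \emph{players} hold the inputs, receive the outputs, and are joined by private links. They may also make \emph{calls}. In a call, two distinct players $u$ and $v$ hand binary strings to one of three servers, which returns to $u$ the value of a public deterministic function $g$ of the two strings. The cost $|g|$ of the call is the total length of the two arguments and the value. The cost of a message between players is its length. The sequence of messages and calls, including the functions $g$, is fixed in advance.

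An \emph{adversary} $(\cA,e^*)$ consists of any set $\cA$ of players and one server $e^*$. It sees the views of the players in $\cA$ and both arguments of every call to $e^*$. A server protocol is \emph{perfect} if it has zero error and, for every adversary, the law of what the adversary sees depends only on the inputs and outputs of $\cA$.

\begin{proposition}\label{prop:server}
There is an absolute constant $C\geq1$ such that any functions for $q$ players, with $K\geq1$ input bits and $L$ output bits in total, have a perfect server protocol with block length $n=2^{6K}$ and cost at most $Cq^2n(K+L)$.
\end{proposition}

The proof uses two lemmas. Call a random permutation $\tau$ of $[1\!:\!s]$ \emph{mixing} if $\tau a$ is uniform on $[a]$ for every list $a$ of $s$ pairs of bits. A product of independent random permutations is mixing if one factor is mixing, as one sees by conditioning on the other factors. The same holds with ``uniform'' in place of ``mixing.''

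\begin{lemma}\label{lem:mix}
For every $s$ there is a mixing permutation of $[1\!:\!s]$ that takes at most $2^{4s}$ values.
\end{lemma}
\begin{IEEEproof}
Represent each permutation by the $4^s\times4^s$ zero-one matrix of its action on lists of pairs of bits. All these matrices have the same sum of entries, so they lie in an affine space of dimension less than $2^{4s}$. By Carath\'eodory's theorem, their average is a convex combination of at most $2^{4s}$ of them. Use the coefficients as probabilities.
\end{IEEEproof}

The \emph{majority positions} of a binary string are the positions at which it takes its more frequent value, with ties resolved in favor of $1$.

\begin{lemma}\label{lem:sel}
Let $s\geq2$ be a power of two. There is a Boolean circuit $\Sel:\{0,1\}^s\to\{0,1\}^s$ with $O(s)$ gates such that $\Sel(b)$ is the indicator of a set of exactly $s/2$ majority positions of $b$.
\end{lemma}
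\begin{IEEEproof}
Place the bits at the leaves of a complete binary tree and add them from the leaves to the root. This gives the majority value, and hence the indicator of the majority positions. A second pass counts the majority positions below each node. Give the root the quota $s/2$. A node with quota $k$ gives its left child the minimum of $k$ and that child's count, and gives the remainder to its right child. No quota exceeds the count of its node, so the quotas at the leaves form the required indicator. A node at height $h$ operates on numbers of $h+1$ bits and needs $O(h)$ gates, and $\sum_{h\geq1}hs2^{-h}=2s$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:server}]
A binary vector $z$ is \emph{shared} if each player $v$ holds a vector $z_v$ and $\sum_vz_v=z$ over $\mathbb{F}_2$. We assume nothing about the distribution of the shares. An input is shared by giving the other players the share zero. Public affine maps, which include selecting and copying coordinates, are applied to shared vectors without communication.

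Fix an adversary $(\cA,e^*)$. We may assume that some player is outside $\cA$, since otherwise there is nothing to hide. We say that an operation \emph{discloses only} a quantity $\Theta$ if the conditional law of the adversary's new observations, given the \emph{entire} past of the execution, depends only on the adversary's earlier view and on $\Theta$. We use four operations.

\textbf{Opening}: To open a shared vector $z$ of $p$ bits to some players, every player first sends a fresh uniform mask to every other player. Each player then adds to its share all masks that it sent or received, and sends the result to the recipients, who add the results. The cost is $O(q^2p)$. Given the masks that $\cA$ sees, the masked shares of the players outside $\cA$ are uniform subject to the total being $z$. So the operation discloses only $z$, and it discloses nothing if no recipient is in $\cA$.

\textbf{Applying a Private Linear Map}: Suppose player $u$ knows a linear map $\Lambda$ on $\mathbb{F}_2^p$ from a public list of at most $2^\kappa$ maps. For a server $e$, the operation $\Apply(u,\Lambda,e)$ turns a sharing of $z$ into a sharing of $\Lambda z$, using the two servers \emph{other than} $e$. Each $v\neq u$ draws independent uniform vectors $z_v',w_v',w_v''$ and sets $z_v''=z_v+z_v'$. In a call to the first of the two servers, $u$ supplies the index of $\Lambda$, $v$ supplies $(z_v',w_v')$, and $u$ obtains $\Lambda z_v'+w_v'$. A call to the second gives $\Lambda z_v''+w_v''$ in the same way. The new share of $v$ is $w_v'+w_v''$. The new share of $u$ is the sum of $\Lambda z_u$ and all returned values. The cost is $2(q-1)(\kappa+3p)$.

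For each $v\notin\cA$ with $v\neq u$, the adversary sees at most one of the pairs $(z_v',w_v')$ and $(z_v'',w_v'')$, and that pair is uniform. A returned value that belongs to an unseen pair is masked by a fresh uniform vector. All its other observations are functions of these, of $\Lambda$, and of the shares and fresh coins of $\cA$. So the operation discloses only $\Lambda$. If $e=e^*$, it discloses nothing: server $e^*$ is not called, and returned values are seen only if $u\in\cA$, in which case the adversary already knows $\Lambda$.

\textbf{Multiplication}: To multiply shared bits $x$ and $z$, each player $u$ splits its share uniformly at random as $x_u=x_{u,1}+x_{u,2}+x_{u,3}$. The players run $\Apply(u,\Lambda,e)$ on $z$ for every $(u,e)$, where $\Lambda$ is multiplication by $x_{u,e}$, and add the results. The cost is $O(q^2)$. For $u\notin\cA$, only the two summands with $e\neq e^*$ are disclosed, and they are independent uniform bits. So multiplication as a whole discloses nothing. Any Boolean circuit can therefore be evaluated on shared bits at cost $O(q^2)$ per gate, with no disclosure.

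\textbf{Secret Permutations}: A \emph{secret permutation} is the product, in a fixed order, of $3q$ independent factors $\pi_{u,e}$, where player $u$ draws $\pi_{u,1},\pi_{u,2},\pi_{u,3}$ at the start of the protocol. The players apply it to a shared list by running $\Apply(u,\pi_{u,e},e)$ for each factor in turn. They apply its inverse in the same way, with the inverse factors in reverse order. If the list has $p$ bits and each factor takes at most $2^\kappa$ values, the cost is $O(q^2(\kappa+p))$. Call the factors $\pi_{u,e^*}$ with $u\notin\cA$ \emph{hidden}, and the others \emph{visible}. These operations disclose only visible factors, and every secret permutation has a hidden factor.

\textbf{Protocol}: The inputs form a shared list of $n=2^{6K}$ \emph{records} of $K$ bits each. Regard the tuple of functions as one map $f:\{0,1\}^K\to\{0,1\}^L$, extended arbitrarily to unused strings.

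The protocol follows a fixed binary tree whose nodes are binary strings $\omega$, with the empty string as root. Let $|\omega|$ be the length of $\omega$ and $j(\omega)$ its number of ones. A node is a leaf if $j(\omega)=K$ or $|\omega|=6K$; otherwise it has the children $\omega0$ and $\omega1$. Each node receives a public set of positions $\cG_\omega\subseteq[1\!:\!n]$, and we maintain the invariant
\begin{equation}\label{eq:inv}
|\cG_\omega|=n2^{-|\omega|},\quad\text{and the records in $\cG_\omega$ agree in their first $j(\omega)$ bits.}
\end{equation}
\begin{enumerate}
\item Apply a secret permutation $\rho$ with uniform factors to the list of records. From now on, positions refer to the permuted list. The root receives $[1\!:\!n]$.
\item Visit the inner nodes in a fixed order, parents first. At node $\omega$, let $b$ be the shared string formed by bit $j(\omega)+1$ of the records in $\cG_\omega$. Using a new secret permutation $\tau_\omega$ whose factors are as in Lemma~\ref{lem:mix}, compute
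\[
\phi=\tau_\omega^{-1}\Sel(\tau_\omega b)
\]
and open $\phi$ to all players. Let $\cG_{\omega1}$ be the half of $\cG_\omega$ marked by $\phi$, and let $\cG_{\omega0}$ be the other half.
\item At each leaf $\omega$, evaluate $f$ on the first record of $\cG_\omega$ and copy the shared result to all positions of $\cG_\omega$. To evaluate $f$, compute all multilinear monomials in the $K$ bits, with fewer than $2^K$ multiplications, and take linear combinations.
\item Apply $\rho^{-1}$ to the list of results, and open to each player its own output bits.
\end{enumerate}
The lengths of all vectors and the order of all operations are fixed in advance. The opened strings affect only which of their shares the players use.

\textbf{Correctness}: The marked positions are majority positions of $b$, so the records in $\cG_{\omega1}$ agree in one more bit. This preserves \eqref{eq:inv}. At a leaf, either all $K$ bits agree or there is only one record. So step 3 puts the correct value at every position, and step 4 restores the original order.

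\textbf{Cost}: A permutation of $[1\!:\!n]$ is described by $n\log n=6Kn$ bits, so steps 1 and 4 cost $O(q^2n(K+L))$. By Lemmas~\ref{lem:mix} and~\ref{lem:sel}, an inner node $\omega$ costs $O(q^2|\cG_\omega|)$. A walk from the root that is driven by fair coin tosses visits $\omega$ with probability $2^{-|\omega|}$. It stops no later than the $K$th occurrence of a one, which takes $2K$ tosses on average. Hence
\[
\sum_{\omega\text{ inner}}|\cG_\omega|=n\sum_{\omega\text{ inner}}2^{-|\omega|}\leq2Kn,
\]
and step 2 costs $O(q^2nK)$. Extending the leaves with zeros gives distinct strings of length $6K$ with at most $K$ ones. So the number of leaves is at most $\sum_{j\leq K}\binom{6K}{j}\leq(6\exp(1))^K<17^K$. Step 3 thus uses fewer than $34^K<n$ multiplications and costs $O(q^2n)$.

\textbf{Privacy}: Let $\lambda=(\lambda_1,\ldots,\lambda_n)$, where $\lambda_i$ is the leaf whose set contains $i$. This list determines all strings opened in step 2. Once the inputs and all permutation factors are fixed, every opened value is fixed. By induction over the operations, the adversary's view is then the output of one fixed channel whose input consists of the inputs and outputs of $\cA$, the visible factors, and $\lambda$. The visible factors are independent of the inputs. It remains to show that, given the visible factors, the law of $\lambda$ does not depend on the inputs.

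Condition on the visible factors. Then $\rho$ is uniform, each $\tau_\omega$ is mixing, and these permutations are independent. In particular, $\tau_\omega$ is independent of $\rho$ and of the outcomes at all earlier nodes. Given those, the string $b$ at node $\omega$ is fixed, and for every $\phi_0$
\[
\Pr[\phi=\phi_0]=\sum_{b'}\Pr\big[\tau_\omega b=b',\ \tau_\omega\phi_0=\Sel(b')\big].
\]
Each term concerns the action of $\tau_\omega$ on one list of pairs of bits, so it has the same value as for a uniform permutation. For a uniform permutation, the law of $\phi$ is invariant under all permutations that fix $b$. Therefore $\cG_{\omega1}$ is uniform among the sets of $|\cG_\omega|/2$ majority positions.

This rule does not depend on the order of the positions. Thus, if the permuted list of records is replaced by its image under a permutation $\pi$, the law of $\lambda$ is replaced by that of $\pi\lambda$. Since $\rho$ is uniform, the law of the permuted list is invariant under every $\pi$, and hence so is the law of $\lambda$. By \eqref{eq:inv}, each leaf $\omega$ occurs in $\lambda$ exactly $n2^{-|\omega|}$ times, whatever the inputs. So $\lambda$ is uniform on a type class that depends only on $K$. This proves the proposition.
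\end{IEEEproof}

\begin{IEEEproof}[Proof of the Inner Bound]
For $m=3$, let the terminals be both the players and the servers. Everything that terminal $e$ sees is determined by what the adversary $(\{e\},e)$ sees. So Proposition~\ref{prop:server} gives a perfect protocol with $n=2^{6K}$ and rate at most $9C(K+L)$.

For general $m$, a \emph{committee} of depth $d$ is a complete ternary tree of depth $d$ whose leaves are labeled by terminals, with repetitions allowed. A coalition \emph{captures} a leaf if it contains its label, and captures an inner node if it captures at least two of its children. It captures the committee if it captures the root.

We say that a committee has \emph{overhead} $\Omega\geq1$ if the following holds for all distinct terminals $u,v$ and every call function $g$. For some $N$, there is a zero-error protocol among the terminals that executes $N$ calls to $g$ by $u$ and $v$ with at most $\Omega N|g|$ bits. Moreover, this protocol is private against every coalition that does not capture the committee, where the inputs are the arguments held by $u$ and $v$ and the outputs are the values returned to $u$.

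\textbf{Replacing the Servers}: Consider a committee whose three principal subtrees have overhead $\Omega$, and a perfect server protocol whose players are terminals. The server protocol makes finitely many calls. Let $N'$ be a common multiple of the numbers $N$ that the subtrees need for them. Run $N'$ independent copies of the server protocol in lockstep, so that every call occurs $N'$ times at once. Execute the calls to server $e$ by runs of the protocol of the $e$th subtree, each with fresh coins. The number of bits per copy is at most $\Omega$ times the cost of the server protocol.

Suppose $\cA$ does not capture the committee. Then there is an $e^*$ such that $\cA$ captures neither of the other two subtrees. Condition on all inputs and coins of the $N'$ copies. The runs have zero error, so all their arguments are now fixed and the runs are independent. The law of what $\cA$ sees in a run for $e\neq e^*$ is determined by the arguments and values that $\cA$ holds. In a run for $e^*$, it is determined by the two arguments of the calls. Thus the view of $\cA$ is obtained through a fixed channel from the view of the adversary formed by the players in $\cA$ and server $e^*$, in $N'$ independent copies. The new protocol is therefore private against $\cA$.

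\textbf{Recursion}: Every committee of depth $d$ has overhead $(4C)^d$. For $d=0$, the terminal at the leaf receives the arguments and returns the value. For $d\geq1$, apply Proposition~\ref{prop:server} to $g$ with the two players $u,v$, and then replace the servers by the three subtrees. The factor lost at each level is $4C$, because the cost in Proposition~\ref{prop:server} does not depend on the complexity of $g$.

\textbf{Choice of the Committee}: We use Valiant's argument \cite{Valiant}. Label the leaves independently and uniformly. For a fixed $\cA$ with $|\cA|<m/2$, the probability $p_h$ that it captures a node at height $h$ satisfies $p_0\leq\frac12-\frac1{2m}$ and $p_{h+1}=3p_h^2-2p_h^3$. With $x_h=\frac12-p_h$, we have $x_{h+1}=\frac32x_h-2x_h^3\geq\frac{11}{8}x_h$ as long as $x_h\leq\frac14$. So $p_h\leq\frac14$ for some $h=O(\log m)$. Since $3p_{h+1}\leq(3p_h)^2$, another $O(\log m)$ levels bring the probability below $2^{-m}$. By the union bound, some committee of depth $d=O(\log m)$ is captured by no minority.

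Finally, apply Proposition~\ref{prop:server} to $f_1,\ldots,f_m$ with all $m$ terminals as players, and replace the servers by the three subtrees of this committee. The result is a perfect protocol of rate at most $Cm^2(4C)^{d-1}(K+L)\leq m^c(K+L)$ for an absolute constant $c$.
\end{IEEEproof}

\subsection{Converse (Outer Bound) Proof of Theorem~\ref{thm:multi}}
\begin{IEEEproof}
We use the cut argument of \cite{DPP}. Recall that $T_j$ consists of the messages on the links of terminal $j$.

\textbf{Terminals without Output}: By privacy against $\{j\}$, the law of $T_j$ depends only on $y_j^n$. Suppose a value $t$ is possible under two distinct inputs of terminal $j$. Since the functions are reduced, there is a $y^n_{-j}$ for which these two inputs require different outputs of the other terminals. In \eqref{eq:rect}, $\alpha(t,\cdot)$ is positive for both inputs, and $\beta(t,o,y^n_{-j})>0$ for some $o$. So $o$ is output with positive probability under both inputs, which contradicts zero error. Hence $T_j$ takes at least $|\cY_j|^n$ values.

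\textbf{Terminals without Measurement}: Given $T_j$, the law of the output of terminal $j$ does not depend on the inputs. Since the output is always correct, $T_j$ determines it. Hence $T_j$ takes at least $|\cF_j|^n$ values.

Each link belongs to two terminals, so the rate is at least $\frac12\sum_j(\log|\cY_j|+\log|\cF_j|)$. This is at least $(K+L)/4$, because $\lceil\log a\rceil\leq2\log a$ for every positive integer $a$.
\end{IEEEproof}

\subsection{Proof of Corollary~\ref{cor:dealer}}\label{sec:dealer}
\begin{IEEEproof}
We run the protocol of Proposition~\ref{prop:server} with $q=m$ and remove the calls. The dealer draws all permutation factors. For each use of $\Apply(u,\Lambda,e)$ and each $v\neq u$, it gives $v$ independent uniform vectors $(a_v,w_v)$, and gives $u$ the map $\Lambda$ and the vector $\Lambda a_v+w_v$. During the protocol, $v$ sends $z_v+a_v$ to $u$, who computes $\Lambda z_v+w_v$. The new share of $v$ is $w_v$, and that of $u$ is $\Lambda z_u+\sum_{v\neq u}(\Lambda z_v+w_v)$.

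Given the maps, the vectors dealt for different operations are independent, so in the analysis we may regard them as delivered when they are used. If $u\in\cA$ and $v\notin\cA$, the coalition sees two independent uniform vectors for this pair. If $u\notin\cA$, it sees only its own uniform vectors. So the operation discloses only $\Lambda$, and nothing if $u\notin\cA$.

For a multiplication of $x$ and $z$, the dealer gives each $u$ a uniform bit $\xi_u$ and the vectors needed to apply multiplication by $\xi_u$. Player $u$ announces $x_u+\xi_u$, and the players use $x_uz=\xi_uz+(x_u+\xi_u)z$. The bits announced by players outside $\cA$ are uniform, so this discloses nothing.

All permutation factors of a player outside $\cA$ are now hidden, and the rest of the proof of Proposition~\ref{prop:server} applies unchanged. The dealt strings and the messages obey the same bounds as the cost of the calls that they replace, and the dealt strings do not depend on $f$.
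\end{IEEEproof}

\section{Conclusion}\label{sec:conclusion}
With block coding and an honest majority, the rate needed to compute a function privately is governed by the lengths of its inputs and outputs and not by its circuit size. For two transmitters with independent measurements, the rate region of every Boolean function is now known to within two bits per link.

The results concern honest-but-curious terminals and long blocks. Our block lengths are exponential in $K$ for three terminals, and far larger when the servers are replaced recursively. The cost of a single evaluation remains open. We have not determined the best constant or the best dependence on $m$ in Theorem~\ref{thm:multi}, nor closed the gap $I(Y_1;Y_2)$ in Theorem~\ref{thm:single}. Our protocols use feedback from the fusion center, and we do not know whether a linear rate is possible with one-way messages and a shared key.

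\end{document}
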